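\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, fullpage}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Jensen and Brolin]{Jensen and Brolin: short proofs of proximity estimates in complex dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama proved that the mean proximity of the $n$-th iterate of a rational function of degree $d>1$ to a point is $O(n)$, locally uniformly off the superattracting cycles. Iterated preimages therefore equidistribute at the rate $O(nd^{-n})$, as Hao and Ji also showed. We give a short self-contained proof, which uses the contraction principle, a change of variables and Jensen's inequality, and never pulls back a disk. By a separate elementary argument, we show that the mean proximity of the $n$-th iterate to the identity is $O(n^2)$. This sharpens Okuyama's theorem on periodic points and removes the hypothesis H from it.
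\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We start from a classical device of Nevanlinna theory, familiar from the lemma on the logarithmic derivative (see \cite{Nevanlinna}): pull back an area form having an integrable singularity at the target, and then use the concavity of the logarithm. We need only its simplest instance. In the notation fixed below, every non-constant rational function $g$ and every $b\in\bP^1$ satisfy
\begin{gather}
 \int_{\bP^1}\frac{(g^\#)^2}{[g,b]}\,\omega
 =(\deg g)\int_{\bP^1}\frac{\omega}{[\,\cdot\,,b]}=2\deg g,\label{eq:area}
\end{gather}
by the change of variables $w=g(z)$.

The main purpose of this paper is to show that \eqref{eq:area} can replace both the covering theory and the diameter estimates in the known proofs \cite{Okuyama,HJ} of the $O(nd^{-n})$ rate in the equidistribution theorem of Brolin \cite{Brolin}, Lyubich \cite{Lyubich} and Freire--Lopes--Ma\~n\'e \cite{FLM}. We then treat periodic points, so that both principal results of \cite{Okuyama} are covered.

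Throughout, $f$ is a rational function of degree $d>1$ on $\bP^1=\bC\cup\{\infty\}$.

\begin{notation}
The chordal metric, the Fubini--Study area form and the spherical derivative are
\begin{gather*}
 [z,w]=\frac{|z-w|}{\sqrt{1+|z|^2}\sqrt{1+|w|^2}}\le 1,\qquad
 \omega=\frac{\rd x\,\rd y}{\pi(1+|z|^2)^2},\qquad
 g^\#(z)=|g'(z)|\frac{1+|z|^2}{1+|g(z)|^2},
\end{gather*}
so that $g^*\omega=(g^\#)^2\omega$. We write $B[a,s]$ and $B(a,s)$ for chordal and Euclidean open disks, respectively. For $0<s\le1$ we have $\omega(B[a,s])=s^2$, which gives the last equality in \eqref{eq:area}. The equilibrium measure of $f$ is $\mu_f$. It satisfies $f^*\mu_f=d\cdot\mu_f$ and $\mu_f=\omega+\rd\rd^cg_f$ for a continuous function $g_f$; it plays no role in the proofs of Theorems \ref{th:proximity} and \ref{th:periodic}.
\end{notation}

\subsection{Iterated preimages}
The main theorem to be proved is the following.

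\begin{mainth}[{Okuyama \cite[Theorem 1]{Okuyama}}]\label{th:proximity}
Let $K\subset\bP^1$ be a compact set containing no superattracting periodic point of $f$. Then there is $C_K>0$ such that for every $a\in K$ and every $n\ge1$,
\begin{gather*}
 |m(f^n,a)|\le C_K\,n,\qquad\text{where}\quad m(f^n,a):=\int_{\bP^1}\log[f^n,a]\,\omega.
\end{gather*}
\end{mainth}

Since $(f^n)^*\delta_a-d^n\mu_f=\rd\rd^c(\log[f^n,a]-g_f\circ f^n)$, it follows that for every $\phi\in C^2(\bP^1)$,
\begin{gather}
 \biggl|\int_{\bP^1}\phi\Bigl(\frac{(f^n)^*\delta_a}{d^n}-\mu_f\Bigr)\biggr|
 \le\sup_{\bP^1}\Bigl|\frac{\rd\rd^c\phi}{\omega}\Bigr|\cdot\frac{C_Kn+\sup|g_f|}{d^n}.\label{eq:order}
\end{gather}

The rate $O((\eta/d)^n)$, for any $\eta>1$, is due to Drasin--Okuyama \cite{DO}, and in higher dimensions to Dinh--Sibony \cite{DS}. The two known proofs of the rate in \eqref{eq:order} both rest on two results of Denker--Przytycki--Urba\'nski: a recurrence inequality for critical points in the Julia set \cite[Lemma 2.3]{DPU}, and a bound, derived from it, for the diameters of the components of $f^{-n}(B[a,s])$ \cite[Lemma 3.4]{DPU}. Okuyama \cite{Okuyama} goes on to bound the degree of $f^n$ on these components and applies Selberg's theorem to their Green functions, referring to \cite{DO} for targets in the Fatou set. Hao--Ji \cite{HJ} extend the two results by means of the classification of Fatou components, and then regularize $\delta_a$. They also allow H\"older d.s.h.\ test functions and make the dependence on $a$ explicit.

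Of these ingredients we keep only the recurrence inequality. We prove it in full as Lemma \ref{th:recurrence}, with no distinction between the Fatou and Julia sets. What is new is the direct passage from it to Theorem \ref{th:proximity}: we bound $\log(1/[f^n,a])$ pointwise by a constant multiple of $n+\log\Phi$, where $\Phi$ is a sum of integrands of the form \eqref{eq:area}, and apply Jensen's inequality.

\begin{remark}
The order $n$ is optimal. If $a$ is a fixed point with multiplier $0<|\lambda|<1$, then $[f^n,a]$ decays exponentially on a neighborhood of $a$.
\end{remark}

\subsection{Periodic points}
For the moving target $\Id$ we prove the following.

\begin{mainth}\label{th:periodic}
For every rational function $f$ of degree $d>1$,
\begin{gather*}
 m(f^n,\Id):=\int_{\bP^1}\log[f^n(z),z]\,\omega(z)=O(n^2)\quad\text{as }n\to\infty.
\end{gather*}
\end{mainth}

Let $[f^n=\Id]$ be the counting measure of the fixed points of $f^n$, with multiplicities. It differs from $(d^n+1)\mu_f$ by $\rd\rd^c(\log[f^n,\Id]-g_f\circ f^n-g_f)$, so for every $\phi\in C^2(\bP^1)$,
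\begin{gather*}
 \int_{\bP^1}\phi\Bigl(\frac{[f^n=\Id]}{d^n+1}-\mu_f\Bigr)=O(n^2d^{-n})\quad\text{as }n\to\infty.
\end{gather*}

Theorem \ref{th:periodic} contains \cite[Theorem 2]{Okuyama}, which gives $m(f^n,\Id)=O(\eta^n)$ for $\eta>1$ under a version of the hypothesis H of Przytycki--Rivera-Letelier--Smirnov \cite{PRS} on bunches of periodic orbits. We neither use nor prove that hypothesis. Unconditional exponential rates were obtained by de Th\'elin--Dinh--Kaufmann \cite{DDK} and by Gauthier--Vigny \cite{GV}; the rate in \cite{GV} is $O((nd^{-n})^{1/2})$ for $C^1$ test functions.

Our tool here is the push-forward of quadratic differentials, as used by Thurston (see \cite{DH}) and Epstein \cite{Epstein}. Sums of Cauchy kernels along orbits appear in the work of Levin (see e.g.\ \cite{Levin}), and our dimension count is in the spirit of Sullivan's \cite{Sullivan}. We apply these ideas quantitatively, to orbits that almost close up.

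Section \ref{sec:proof} contains the whole proof of Theorem \ref{th:proximity}, and Section \ref{sec:periodic} that of Theorem \ref{th:periodic}. The two sections are independent.

\section{Proof of Theorem \ref{th:proximity}}\label{sec:proof}

Let $c_1,\dots,c_N$, where $N=2d-2$, be the critical points of $f$, repeated according to multiplicity. The quotient $f^\#/\prod_i[\,\cdot\,,c_i]$ extends to a positive continuous function on $\bP^1$. Hence there is $A\ge1$ such that for all $u,v\in\bP^1$ and every critical point $c$,
\begin{gather}
 f^\#(u)\ge A^{-1}\prod_{i=1}^N[u,c_i],\label{eq:lower}\\
 [f(u),f(v)]\le A\max\{[u,c],[v,c]\}\cdot[u,v].\label{eq:upper}
\end{gather}
For \eqref{eq:upper}, integrate $f^\#=O([\,\cdot\,,c])$ along a shortest spherical arc from $u$ to $v$; on this arc, $[\,\cdot\,,c]\le3\max\{[u,c],[v,c]\}$.

The next lemma is \cite[Lemma 2.3]{DPU} when $c$ is in the Julia set, and is in \cite[\S2]{HJ} otherwise. The idea of its proof, that an excessively close return would create an attracting cycle, comes from \cite{Przytycki,DPU}.

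\begin{lemma}\label{th:recurrence}
Let $c$ be a non-periodic critical point of $f$, and let $\epsilon>0$ be small enough. Then for every $z\in\bP^1$ and every $n\ge0$, the product of the $n+1$ numbers $[f^j(z),c]$, $0\le j\le n$, with one smallest factor deleted, is at least $\epsilon^n$.
\end{lemma}

\begin{proof}
The orbit of $c$ converges to at most one cycle, and this cycle does not contain $c$. Let $\epsilon\le1/(8A)$ be so small that this cycle, if it exists, is disjoint from $B[c,2\epsilon]$.

Suppose that $(z,n)$ is a counterexample with $n$ minimal, so $n\ge1$. Put $x_j:=[f^j(z),c]$, and let $\Pi(k,l)$ be the product $x_k\cdots x_l$ with one smallest factor deleted. Then $\Pi(0,n)<\epsilon^n$, while $\Pi(k,l)\ge\epsilon^{l-k}$ whenever $0\le l-k<n$. If $x_k$ and $x_l$, $k<l$, are the two smallest of $x_0,\dots,x_n$, then
\begin{gather*}
 \Pi(0,n)=\Pi(0,k)\,\Pi(k,l)\,\Pi(l,n),
\end{gather*}
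which forces $(k,l)=(0,n)$. Thus $r:=\max\{x_0,x_n\}\le x_j$ for $0<j<n$, and
\begin{gather*}
 rx_1\cdots x_{j-1}=\Pi(0,n)/\Pi(j,n)<\epsilon^j\qquad(1\le j\le n).
\end{gather*}
In particular $r<\epsilon$.

The set $D:=\{w:[w,c]\le2r\}$ contains $z$. We claim that for $1\le j\le n$, the map $f^j|D$ is Lipschitz with constant
\begin{gather*}
 (2A)^j\,rx_1\cdots x_{j-1}\le(2A\epsilon)^j\le1/4.
\end{gather*}
For $j=1$ this is \eqref{eq:upper}. If it holds for some $j<n$, then $f^j(D)$ contains $f^j(z)$ and has diameter at most $r\le x_j$. So $[\,\cdot\,,c]\le2x_j$ on $f^j(D)$, and \eqref{eq:upper} gives the claim for $j+1$.

Now $f^n(D)$ contains $f^n(z)$ and has diameter at most $r$, and $x_n\le r$. Hence $f^n$ is a contraction of $D$ into itself. The orbit of $c$ therefore converges to a cycle meeting $D\subset B[c,2\epsilon]$, contrary to the choice of $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proximity}]
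The union of the finitely many superattracting cycles has an open neighborhood $W$ such that $f(W)\subset W$ and $\overline W\cap K=\emptyset$; if there is no such cycle, let $W=\emptyset$. Fix $\epsilon\in(0,1)$ so small that Lemma \ref{th:recurrence} holds for every non-periodic critical point, that $B[c,\epsilon]\subset W$ for every periodic critical point $c$, and that $B[a,\epsilon]\cap W=\emptyset$ for every $a\in K$. Put $Q:=\log(1/\epsilon)$.

Given $a\in K$ and $n\ge1$, define, off the finite set where a denominator vanishes,
\begin{gather*}
 \Phi:=\sum_{j=0}^n\bigl((f^j)^\#\bigr)^2\biggl(\frac1{[f^j,a]}+\sum_{i=1}^N\frac1{[f^j,c_i]}\biggr).
\end{gather*}
The term $j=0$ shows that $\Phi\ge1$, and \eqref{eq:area} gives $\int_{\bP^1}\Phi\,\omega\le4(N+1)d^n$. We claim that
\begin{gather}
 \log\frac1{[f^n(z),a]}\le(2N+1)^N\bigl(\log\Phi(z)+2n\log A+2NQn\bigr).\label{eq:pointwise}
\end{gather}

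If $f^n(z)\in W$, then the left side is at most $Q$, and \eqref{eq:pointwise} is clear. Otherwise none of $z,\dots,f^n(z)$ lies in $W$. Put $t_{i,j}:=\log(1/[f^j(z),c_i])\ge0$. For each $i$ there is $j_i\in\{0,\dots,n\}$ such that
\begin{gather}
 \sum_{0\le j\le n,\ j\ne j_i}t_{i,j}\le Qn.\label{eq:allbutone}
\end{gather}
Indeed, this is Lemma \ref{th:recurrence} if $c_i$ is not periodic, and each $t_{i,j}$ is at most $Q$ if $c_i$ is periodic. Set
\begin{gather*}
 T_j:=\log\Phi(z)+2n\log A+2\sum_{k=0}^{j-1}\sum_{i=1}^Nt_{i,k}\qquad(0\le j\le n).
\end{gather*}
By the definition of $\Phi$, the chain rule and \eqref{eq:lower}, every $b\in\{a,c_1,\dots,c_N\}$ satisfies
\begin{gather}
 \log\frac1{[f^j(z),b]}\le\log\Phi(z)+2\log\frac1{(f^j)^\#(z)}\le T_j\qquad(0\le j\le n).\label{eq:past}
\end{gather}
In particular $t_{i,j}\le T_j$, so $T_{j+1}\le(2N+1)T_j$ for every $j<n$. We use this bound only when $j\in\{j_1,\dots,j_N\}$, that is, at most $N$ times. By \eqref{eq:allbutone}, the other increments $T_{j+1}-T_j\ge0$ add up to at most $2NQn$. Hence
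\begin{gather*}
 T_n\le(2N+1)^N(T_0+2NQn),
\end{gather*}
and \eqref{eq:past} with $j=n$ and $b=a$ proves \eqref{eq:pointwise}.

By Jensen's inequality, $\int_{\bP^1}(\log\Phi)\,\omega\le\log\int_{\bP^1}\Phi\,\omega$. Integrating \eqref{eq:pointwise}, we thus obtain
\begin{gather*}
 |m(f^n,a)|\le(2N+1)^N\bigl(\log(4N+4)+n(\log d+2\log A+2NQ)\bigr),
\end{gather*}
where $N$, $A$ and $Q$ depend on neither $a\in K$ nor $n$.
\end{proof}

\section{Proof of Theorem \ref{th:periodic}}\label{sec:periodic}

We show that $f^n$ cannot be extremely close to the identity on a disk. If it were, we could build an almost invariant quadratic differential with $O(n)$ poles. This differential would have almost no mass near the other preimages of the disk, which its low degree forbids. Implicit constants in this section depend only on $f$.

Let $\cQ$ be the space of rational functions $q$ with $\|q\|:=\int_\bC|q|<\infty$, where integrals of $|q|$ are taken with respect to Euclidean area. By the zeros and poles of $q$ we mean those of $q(w)\rd w^2$ on $\bP^1$. A rational $q$ lies in $\cQ$ exactly when all its poles are simple. If $q\neq0$, then it has four fewer zeros $\zeta$ than poles $p$, counted with multiplicity, and factoring $q$ gives a constant $\kappa>0$ such that
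\begin{gather}
 |q(w)|(1+|w|^2)^2=\kappa\,\frac{\prod_\zeta[w,\zeta]}{\prod_p[w,p]}.\label{eq:factor}
\end{gather}

The push-forward $(f_*q)(w):=\sum_{f(z)=w}q(z)/f'(z)^2$ is rational, and its poles are critical values of $f$ or images of poles of $q$. A change of variables gives $\int_E|f_*q|\le\int_{f^{-1}(E)}|q|$ for every Borel set $E$. So $f_*$ maps $\cQ$ to itself and $\|f_*^nq-q\|\le n\|f_*q-q\|$. Moreover $\int_E|f^n_*q|\le\int_{f^{-n}(E)}|q|$, and taking for $E$ the complement of a disk $U$, we get
\begin{gather}
 \int_{f^{-n}(U)}|q|\le\int_U|q|+n\|f_*q-q\|.\label{eq:mass}
\end{gather}

For $a\in\bC$, define $\gamma_a\in\cQ$ by
\begin{gather*}
 \gamma_a(w):=\frac1{w-a}-\frac{w+a}{w^2-4}=\frac{a^2-4}{(w-a)(w^2-4)}.
\end{gather*}
Then
\begin{gather}
 \|\gamma_a\|=O(1)\quad\text{and}\quad\|\gamma_a-\gamma_b\|=O(|a-b|^{1/2})\qquad\text{for }|a|,|b|\le3/2.\label{eq:holder}
\end{gather}
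Indeed, $\gamma_a-\gamma_b=\frac{a-b}{(w-a)(w-b)}-\frac{a-b}{w^2-4}$ is $O(|a-b||w|^{-3})$ on $|w|\ge3$, and on $|w|\le3$ we use $|a-b|^{1/2}\le|w-a|^{1/2}+|w-b|^{1/2}$. The first estimate follows from the second with $b=0$.

Let $X$ consist of $2,-2,\infty$, their images under $f$, and the critical values of $f$. Put $M:=\#X$. The space $\cQ_X$ of all $q\in\cQ$ with poles only in $X$ has dimension $M-3$. If $a,f(a)\in\bC$ and $f'(a)\ne0$, then
\begin{gather}
 f_*\gamma_a-\gamma_{f(a)}/f'(a)\in\cQ_X.\label{eq:push}
\end{gather}
Indeed, the only possible pole outside $X$ is $f(a)$, and if $f(a)\notin X$, then both terms have residue $1/f'(a)$ there.

Put $h_j(z):=f^j(z)-z$, and let $Z_n$ be the set of points of $\bC$ at which one of the functions $h_1,\dots,h_n$ equals $0$ or $\infty$. Since $\deg h_j\le d^j+1$, we have $\#Z_n\le6d^n$.

\begin{proposition}\label{th:closing}
For every sufficiently large $C>1$, the following holds. If $n\ge1$, $0<r\le C^{-n}$, $|z_0|\le1$ and $B(z_0,2r)\cap Z_n=\emptyset$, then $|h_n(z_0)|\ge r^{Cn}$.
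\end{proposition}

\begin{proof}
Let $L\ge d$ be a chordal Lipschitz constant of $f$. By taking $C$ large, we make $L^nr$, and hence $d^nr$ and $nr$, smaller than any prescribed positive constant. We use this freely, along with the comparability of small chordal and Euclidean distances from points of $\{|w|\le3/2\}$.

The logarithmic derivative $h_j'/h_j$ is a sum of at most $2(d^j+1)$ terms $\pm1/(z-p)$ with $p\in Z_n$. Hence
\begin{gather}
 |h_j'|\le r^{-2}|h_j|\quad\text{on }\Delta:=B(z_0,r^2)\qquad(1\le j\le n).\label{eq:logder}
\end{gather}
Put $s:=3|h_n(z_0)|>0$. We may assume that $s\le r^6$, since otherwise we are done. By \eqref{eq:logder}, $\log|h_n|\le\log|h_n(z_0)|+1$ on $\Delta$, and so
\begin{gather}
 |f^n(z)-z|<s\quad\text{and}\quad|(f^n)'(z)-1|\le sr^{-2}\le s^{1/2}\le1/2\qquad(z\in\Delta).\label{eq:close}
\end{gather}
In particular, $f^n$ is univalent on $\Delta$.

\smallskip
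\emph{Step 1: an almost invariant differential.}
For $z\in\Delta$ and $0\le j\le n$, we have $f^j(z)\in\bC$, and $(f^j)'(z)\ne0$ by \eqref{eq:close} and the chain rule. Set
\begin{gather*}
 q_z:=\sum_{j=0}^{n-1}\frac{\gamma_{f^j(z)}}{(f^j)'(z)},\qquad
 e_z:=\frac{\gamma_{f^n(z)}}{(f^n)'(z)}-\gamma_z.
\end{gather*}
By \eqref{eq:push} and telescoping, $f_*q_z-q_z-e_z\in\cQ_X$. By \eqref{eq:holder} and \eqref{eq:close}, $\|e_z\|=O(s^{1/2})$.

Choose $z_1,\dots,z_M\in B(z_0,r^2/2)$ successively so that $[z_i,f^j(z_k)]\ge r^3$ for $1\le k<i$ and $0\le j\le n$. This is possible because the disk has $\omega$-measure at least $r^4/50$, while the excluded set has measure at most $M(n+1)r^6$. Then for all distinct $i,k\in\{1,\dots,M\}$,
\begin{gather}
 |f^j(z_k)-z_i|\ge r^4\qquad(0\le j<n).\label{eq:apart}
\end{gather}
This is clear for $k<i$. For $k>i$, its failure would give $[z_k,f^{n-j}(z_i)]\le s+L^nr^4<r^3$.

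The $M$ elements $f_*q_{z_k}-q_{z_k}-e_{z_k}$ of $\cQ_X$ satisfy a non-trivial linear relation, with coefficients $\lambda_k$, say. After rescaling and relabeling, which preserves \eqref{eq:apart}, we have $\lambda_1=1\ge|\lambda_k|$ for all $k$. Then $q:=\sum_k\lambda_kq_{z_k}\in\cQ$ has at most $\ell:=Mn+3$ poles, and
\begin{gather}
 \|f_*q-q\|=\Bigl\|\sum_k\lambda_ke_{z_k}\Bigr\|=O(s^{1/2}).\label{eq:almost}
\end{gather}

\smallskip
\emph{Step 2: the differential is not small.}
Since $2Mnr^5<r^4/2$, there is $\rho\in(r^4/2,r^4)$ such that the circle $|w-z_1|=\rho$ is at Euclidean distance at least $r^5$ from all the points $f^j(z_k)$, $0\le j<n$, $1\le k\le M$. Put $D:=B(z_1,\rho)\subset\Delta$ and $U:=B(z_1,\rho+s)$. By \eqref{eq:apart}, the sum of the residues of $q$ in $D$ is
\begin{gather*}
 \sum_{0\le j<n,\ f^j(z_1)\in D}\frac1{(f^j)'(z_1)}.
\end{gather*}
The term $j=0$ equals $1$. Every other term has positive real part, because $|(f^j)'(z_1)-1|\le r^{-2}\rho<1$ by \eqref{eq:logder}. So $\max_{\partial D}|q|\ge1/\rho\ge1$ by the residue theorem, and in particular $q\ne0$. Every pole of $q$ is at chordal distance at least $r^6$ from $U\setminus D\supset\partial D$. Hence, with $\kappa$ as in \eqref{eq:factor},
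\begin{gather}
 1\le\sup_{U\setminus D}|q|\le\kappa r^{-6\ell}.\label{eq:kappa}
\end{gather}

\smallskip
\emph{Step 3: a second preimage.}
Since $f^n$ is univalent on $\Delta$ and has degree $d^n>1$, there is $z'\in\bP^1\setminus\Delta$ with $f^n(z')=f^n(z_1)$. The disk $G:=B[z',r^5]$ is disjoint from $D$, as $D\subset B(z_0,r^2/2+r^4)$. Moreover $f^n(G)\subset B[z_1,L^nr^5+s]\subset U$, and $f^n(D)\subset U$ by \eqref{eq:close}. The annulus $U\setminus D$ has area at most $s$. So \eqref{eq:mass}, \eqref{eq:almost} and \eqref{eq:kappa} give
\begin{gather*}
 \int_G|q|\le\int_{U\setminus D}|q|+n\|f_*q-q\|
 \le\kappa r^{-6\ell}\bigl(s+O(ns^{1/2})\bigr)\le\kappa r^{-6\ell-1}s^{1/2}.
\end{gather*}
On the other hand, remove from $G$ the disks $B[\zeta,r^6]$ around the zeros of $q$, of which there are at most $\ell$. What remains has $\omega$-measure at least $r^{10}-\ell r^{12}\ge r^{10}/2$, and there the right side of \eqref{eq:factor} is at least $\kappa r^{6\ell}$. Hence
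\begin{gather*}
 \int_G|q|\ge\pi\kappa r^{6\ell}\cdot r^{10}/2\ge\kappa r^{6\ell+10}.
\end{gather*}
The two bounds yield $s\ge r^{24\ell+22}$, so $|h_n(z_0)|=s/3\ge r^{24Mn+95}\ge r^{Cn}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:periodic}]
Fix $C\ge24d$ as in Proposition \ref{th:closing}. For $t\ge Cn^2\log C$, put $r:=e^{-t/(Cn)}\le C^{-n}$. The set $\{|z|\le1:|h_n(z)|<e^{-t}\}$ is covered by the disks $B(p,2r)$, $p\in Z_n$, so its $\omega$-measure is at most $24d^nr^2\le e^{-t/(Cn)}$. Integrating in $t$, we get
\begin{gather*}
 \int_{\{|z|\le1\}}\log^+\frac1{|h_n|}\,\omega\le Cn^2\log C+Cn.
\end{gather*}
For $|z|\le1$ we have $[f^n(z),z]\ge\min\{1,|h_n(z)|\}/4$, so the unit disk contributes $O(n^2)$ to $m(f^n,\Id)$. The map $z\mapsto1/z$ preserves the chordal metric and $\omega$. The same estimate for $1/f(1/z)$ therefore takes care of $\{|z|\ge1\}$.
\end{proof}

\begin{remark}
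We do not know whether $O(n^2)$ can be replaced by $O(n)$ in Theorem \ref{th:periodic}.
\end{remark}

\end{document}
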